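\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\bV}{{\bf V}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\qfor}{{{\mathbb Q}^*_\infty(K,\Sigma)}}
\newcommand{\nor}{{\bf nor}}
\newcommand{\val}{{\bf val}}
\newcommand{\dis}{{\bf dis}}
\newcommand{\pos}{{\rm pos}}
\newcommand{\half}{{\rm half}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\rest}{{\restriction}}
\newcommand{\con}{{\mathfrak c}}

\begin{document}

\title{A short construction of nonproper products}
\author{Claude}
\date{Autonomous unpublished manuscript}


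\begin{abstract}
We give a short proof of the theorem of Ros{\l}anowski, Shelah and Spinas
that the product of two proper Borel creature forcings can collapse the
continuum to $\aleph_0$. For each $d\geq 2$, the same proof yields $d$ such
forcings whose product collapses the continuum although any $d-1$ of them
have a proper product.
\end{abstract}

\maketitle

\section{Introduction}
The forcing notions $\qfor$ of Ros{\l}anowski and Shelah \cite{RoSh}
approximate a real by sequences of finite objects, called creatures, whose
norms tend to infinity. Some of these forcings collapse $\omega_1$ (see
\cite[1.4.5]{RoSh}). Others are proper, for instance those with enough
bigness and halving (see Kellner and Shelah \cite[Section 2]{KeSh}).

Shelah \cite[XVII, 2.12]{Sh} found two proper forcing notions with a
nonproper product. Zapletal conjectured that there is no such pair of
definable forcings (see the introduction of \cite{RSS}), and Spinas \cite{Sp}
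proved properness for the finite powers of Laver forcing and of Miller
forcing. The conjecture was refuted by Ros{\l}anowski, Shelah and Spinas
\cite[Corollary 4.7]{RSS}: {\em there are two proper Borel forcing notions
of the form $\qfor$ whose product collapses $\con$ to $\aleph_0$}. Their
proof uses a general criterion for collapsing, verified through a partition
lemma on long blocks of levels, and a general criterion for properness.
Estimates for a triple logarithmic norm make it possible to apply both.

We prove this theorem directly, with different creatures of the same type.
Each of them is just a finite word together with a ceiling for its length.
To every infinite $U\subseteq\omega$ we attach a forcing $\bQ_U$ which adds
maps $h_n\longrightarrow h_{n+1}$, for $n\in U$, between certain finite
sets. In the second section we show that $\bQ_\omega$ collapses $\con$: by
appending two letters to each word we make an orbit of these maps code any
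given real. In the third section a single induction shows that $\bQ_U$ is
proper whenever $\omega\setminus U$ is infinite. In the fourth section we
split $\omega$ into the even and the odd numbers and obtain the theorem,
along with its version for $d$ factors (Corollary \ref{main}). The two
general criteria of \cite{RSS} are neither used nor reproved.

Several ideas are borrowed. The plan of dividing the levels of a collapsing
forcing between two proper factors is that of \cite{RSS}. Letting each level
tell how to decode the next one comes from \cite[Section 1.4]{RoSh} and
\cite[Section 2]{RSS}; in our form it is a finite version of the folklore
proof that the full support product of $\omega$ Cohen forcings collapses
$\con$. Halving is due to \cite[Section 2.2]{RoSh}, and our ceiling plays the
role of the halving parameter of \cite[Definition 4.3]{RSS}. The third
section streamlines the argument of \cite[Theorem 3.3]{RSS}, with a norm
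estimate like the one in \cite[Section 2]{KeSh}. The gain comes mainly from
the choice of creatures, for which both coding and halving can be checked at
sight.
\medskip

\noindent {\bf Notation}\qquad As in \cite{RSS}, $p\leq q$ means that {\em
$q$ is stronger than $p$}. A natural number is the set of its predecessors,
$\lh(s)$ is the length of a sequence $s$, and ``almost all'' means ``all but
finitely many''.
\medskip

\noindent {\bf Creature background:}\qquad We need only finite creatures that
live on a single level, and for these the definitions are short.

\begin{definition}
\label{pair}
Let $\bH(n)$, for $n<\omega$, be finite sets with at least two elements. A
{\em creating pair\/} $(K,\Sigma)$ for $\bH$ consists of a disjoint union
$K=\bigcup_{n<\omega}K_n$ of finite sets and, for each {\em creature\/}
$t\in K_n$, of a real number $\nor[t]\geq 0$, a non-empty set
$\pos(t)\subseteq\bH(n)$ and a set $\Sigma(t)\subseteq K_n$. We require that
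$t\in\Sigma(t)$ and that
\[t'\in\Sigma(t)\quad\Rightarrow\quad \Sigma(t')\subseteq\Sigma(t)\ \mbox{
and }\ \pos(t')\subseteq\pos(t).\]
\end{definition}

\begin{definition}
\label{forcing}
Let $(K,\Sigma)$ be a creating pair and let $U\subseteq\omega$ be infinite. A
{\em trunk of level $N\in U$\/} is a function $w\in\prod_{n\in U\cap
N}\bH(n)$; we write $\ell(w)=N$. The forcing notion $\bQ_U$ is as follows.
\medskip

\noindent {\bf A condition} $p$ consists of a trunk $w^p$ and of creatures
$t^p_n\in K_n$, for $n\in U\setminus\dom(w^p)$, whose norms tend to infinity.
We put $\ell(p)=\ell(w^p)$.
\medskip

\noindent {\bf The order} is defined by letting $p\leq q$ when $w^p\subseteq
w^q$ and, for all $n\in U$,
\[w^q(n)\in\pos(t^p_n)\ \mbox{ if }\ell(p)\leq n<\ell(q),\qquad
t^q_n\in\Sigma(t^p_n)\ \mbox{ if }n\geq\ell(q).\]
\end{definition}

Any condition $p$ can be strengthened by {\em lengthening its trunk\/} to a
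given level $N\geq\ell(p)$ of $U$: replace each $t^p_n$ with $n<N$ by an
element of $\pos(t^p_n)$.

Each $\bQ_U$ is a forcing $\bQ^*_\infty$ for a local, forgetful, strongly
finitary good creating pair in the sense of \cite[Definitions 1.1,
1.2]{RSS}. To pass to the notation used there, put $\dis[t]=t$ and
$\val[t]=\{\langle w,w\cup\{(n,x)\}\rangle:\ell(w)=n,\ x\in\pos(t)\}$ for
$t\in K_n$, $n\in U$, and renumber the levels in $U$ as $0,1,2,\ldots$

\section{Collapsing with words}
We now fix the creating pair that is used in the rest of the paper. Define
positive integers $k_n,h_n$ by the recursion
\[k_n=(n+1)\cdot\prod_{m<n-1}(h_{m+1})^{h_m},\qquad h_n=2^{(n+1)k_n},\]
where an empty product is $1$; note that $k_n$ depends only on
$h_0,\ldots,h_{n-1}$. Let $\bH(n)$ be the set of all functions from $h_n$ to
$h_{n+1}$. Thus
\begin{equation}
\label{kn}
k_n=(n+1)\cdot\prod_{m<n-1}|\bH(m)|.
\end{equation}

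\begin{definition}
\label{words}
A creature in $K_n$ is a pair $t=(s,e)$, labelled with its level $n$, where
the {\em word\/} $s$ is a finite sequence of elements of $h_{n+1}$ and the
{\em ceiling\/} $e$ is an integer with $\lh(s)\leq e\leq h_n$. The {\em
width\/} of $t$ is $\|t\|=e-\lh(s)+1$. We let
\begin{itemize}
\item $\nor[t]=\frac{1}{k_n}\log_2\|t\|$,
\item $\pos(t)=\{x\in\bH(n):s\subseteq x\}$,
\item $\Sigma(t)=\{(s',e')\in K_n:s\subseteq s'\ \&\ e'\leq e\}$.
\end{itemize}
\end{definition}

This is a creating pair. The creature $(\emptyset,h_n)\in K_n$ has norm
greater than $n$, so every $\bQ_U$ is non-empty. Dividing the width of a
creature in $K_n$ by at most $2$ lowers its norm by at most $1/k_n$.

\begin{proposition}
\label{collapse}
The forcing notion $\bQ_\omega$ collapses $\con$ to $\aleph_0$.
\end{proposition}

\begin{proof}
The union of the trunks in a generic filter is a sequence of maps
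$x_n:h_n\longrightarrow h_{n+1}$. An {\em orbit\/} is a sequence $\langle
a_n:n\geq N\rangle$ such that $N<\omega$, $a_N<h_N$ and $a_{n+1}=x_n(a_n)$
for all $n\geq N$. It {\em codes\/} $\rho\in 2^\omega$ if
$a_n\equiv\rho(n-N)\pmod 2$ for all $n\geq N$. An orbit is determined by $N$
and $a_N$, so there are only countably many orbits. Hence it suffices to find,
for any $p\in\bQ_\omega$ and $\rho\in 2^\omega\cap\bV$, a condition $q\geq p$
forcing that some orbit codes $\rho$.

Lengthening the trunk, we may assume that $\|t^p_n\|\geq 4$ for all $n\geq
N=\ell(p)$. For these $n$ write $t^p_n=(s_n,e_n)$, and let $a_n$ be the one of
the numbers $\lh(s_n)$, $\lh(s_n)+1$ that has the parity of $\rho(n-N)$. Then
$a_n<\lh(s_n)+2\leq e_n\leq h_n$. Put $w^q=w^p$ and
\[t^q_n=\big(s_n\conc\langle a_{n+1},a_{n+1}\rangle,\ e_n\big)
\in\Sigma(t^p_n)\qquad\mbox{ for }n\geq N.\]
As $\|t^q_n\|=\|t^p_n\|-2\geq\|t^p_n\|/2$, the norms drop by at most $1$, so
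$q$ is a condition stronger than $p$. Every $x\in\pos(t^q_n)$ satisfies
$x(a_n)=a_{n+1}$. Therefore $q$ forces that $\langle a_n:n\geq N\rangle$ is an
orbit, and this orbit codes $\rho$.
\end{proof}

\section{Properness from gaps}
A creature can be halved $k_n$ times at a cost of only $1$ in norm. By
\eqref{kn}, this is enough to treat one by one the trunks of level at most
$n$ that end at a gap of $U$.

\begin{definition}
For $t=(s,e)\in K_n$ let $\half(t)=\big(s,\lfloor(\lh(s)+e)/2\rfloor\big)$.
\end{definition}

\begin{lemma}
\label{half}
Let $t=(s,e)\in K_n$ and $(s',e')\in\Sigma(\half(t))$. Then both $\half(t)$
and $(s',e)$ belong to $\Sigma(t)$ and have norm at least $\nor[t]-1/k_n$.
\end{lemma}

\begin{proof}
Let $c$ be the ceiling of $\half(t)$. Each of the intervals $[\lh(s),c]$ and
$[c,e]$ contains at least half of the integers in $[\lh(s),e]$. Moreover,
$s\subseteq s'$ and $\lh(s')\leq e'\leq c$. So both creatures are in
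$\Sigma(t)$ and have width at least $\|t\|/2$.
\end{proof}

\begin{theorem}
\label{proper}
If $U$ and $\omega\setminus U$ are infinite, then $\bQ_U$ is proper.
\end{theorem}

\begin{proof}
Let $\chi$ be a large regular cardinal, let $M\prec({\mathcal H}(\chi),\in)$
be countable with $U,\bQ_U\in M$, and let $p\in\bQ_U\cap M$. The set
\[L=\{N\in U:N>\ell(p)\ \&\ N-1\notin U\}\]
is infinite. List the open dense subsets of $\bQ_U$ that belong to $M$ as
$\langle I_N:N\in L\rangle$, each infinitely often. List the trunks with level
in $L$ as $\langle w_j:j<\omega\rangle$, without repetitions. If $N\in L$ and
$N\leq n$, then $U\cap N\subseteq\{m:m<n-1\}$, so there are at most
$\prod_{m<n-1}|\bH(m)|$ trunks of level $N$. Hence, by \eqref{kn},
\begin{equation}
\label{count}
|\{j<\omega:\ell(w_j)\leq n\}|\leq k_n\qquad\mbox{ for every }n.
\end{equation}
From now on $n$ ranges over the elements of $U$ that are at least $\ell(p)$.

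We choose conditions $p=p_0\leq p_1\leq\ldots$ in $M$, all with trunk $w^p$.
At step $j$ let $N=\ell(w_j)$, and let $p^*_j\in M$ be the condition with
trunk $w_j$ and creatures $\half(t^{p_j}_n)$ for $n\geq N$. (It need not be
compatible with $p_j$.) For $n<N$ we keep $t^{p_{j+1}}_n=t^{p_j}_n$. For
$n\geq N$ we distinguish two cases.
\medskip

\noindent {\sc Case 1:} {\em Some condition in $I_N$ is stronger than $p^*_j$
and has trunk $w_j$.}\\
By elementarity there is such a condition $r_j$ in $M$. For $n\geq N$ let
\[t^{p_{j+1}}_n=\begin{cases}
t^{r_j}_n&\mbox{if }\nor[t^{r_j}_n]\geq j,\\
(\mbox{the word of }t^{r_j}_n,\ \mbox{the ceiling of }t^{p_j}_n)
&\mbox{otherwise.}
\end{cases}\]

\noindent {\sc Case 2:} {\em There is no such condition.}\\
For $n\geq N$ let $t^{p_{j+1}}_n=\half(t^{p_j}_n)$.
\medskip

At almost all levels $p_{j+1}$ agrees with $r_j$ (in Case 1) or with $p^*_j$
(in Case 2), so it is a condition. It is defined from parameters in $M$, so
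it belongs to $M$. By Lemma \ref{half} we have $p_j\leq p_{j+1}$ and, for all
$n$,
\begin{equation}
\label{step}
\nor[t^{p_{j+1}}_n]\geq\min\{\nor[t^{p_j}_n]-1/k_n,\ j\}.
\end{equation}
By \eqref{count}, the creature at level $n$ changes in at most $k_n$ steps.
Let $t^q_n$ be its final value, and let $w^q=w^p$.

\begin{claim}
$q$ is a condition stronger than every $p_j$.
\end{claim}

\begin{proof}[Proof of the Claim]
Fix $j$ and $n$. By \eqref{step}, at a step $i\geq j$ the number
$\min\{\nor[t^{p_i}_n],j\}$ drops by at most $1/k_n$, and it changes in at
most $k_n$ steps. Hence
\[\nor[t^q_n]\geq\min\{\nor[t^{p_j}_n],j\}-1.\]
Since $p_j$ is a condition, this gives $\liminf_n\nor[t^q_n]\geq j-1$. As $j$
is arbitrary, $q$ is a condition. Finally, $t^q_n\in\Sigma(t^{p_j}_n)$ for all
$j,n$, by the transitivity of $\Sigma$.
\end{proof}

\begin{claim}
If $I\in M$ is open dense, then $I\cap M$ is predense above $q$.
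\end{claim}

\begin{proof}[Proof of the Claim]
Let $r\geq q$. We may assume that $r\in I$ and, after lengthening the trunk,
that $N=\ell(r)$ is in $L$ and $I_N=I$. Then $w^r=w_j$ for some $j$, and
$t^r_n\in\Sigma(t^{p_{j+1}}_n)$ for all $n\geq N$. If Case 2 had occurred at
step $j$, this would say that $r\geq p^*_j$, and $r$ itself would be a witness
for Case 1. So Case 1 occurred, and $r_j\in I\cap M$.

The conditions $r$ and $r_j$ have the same trunk. For all $n\geq N$, the
creatures $t^{p_{j+1}}_n$ and $t^{r_j}_n$ have the same word, so
$\pos(t^r_n)\subseteq\pos(t^{r_j}_n)$. For almost all $n$ these two creatures
are equal, so $t^r_n\in\Sigma(t^{r_j}_n)$. Lengthening the trunk of $r$ past
the finitely many exceptions, we get a condition stronger than both $r$ and
$r_j$.
\end{proof}

Thus $q\geq p$ is $(M,\bQ_U)$--generic.
\end{proof}

\section{The product}
It remains to check definability and to identify the product.

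\begin{lemma}
\label{prod}
\begin{enumerate}
\item For every infinite $U$, the set $\bQ_U$, its order and its
  incompatibility relation are Borel.
\item If $U$ is the disjoint union of infinite sets $U_0,\ldots,U_{d-1}$,
  then $\bQ_U$ is isomorphic to a dense subset of $\prod_{i<d}\bQ_{U_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad Regard conditions as points of the compact space $\prod_{n\in
U}(\bH(n)\cup K_n)$. Definition \ref{forcing} describes $\bQ_U$ and its order
using only quantifiers over integers. The same can be done for
compatibility. Counting the values of a trunk as words, two conditions are
compatible exactly when their words are comparable at every level and the
pairs (longer word, lower ceiling) are, at almost all levels, creatures with
norms tending to infinity.
\medskip

\noindent (2)\quad The order is defined level by level, so $p\mapsto\langle
p\rest U_i:i<d\rangle$ is an order embedding. Given any member of the
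product, take a large $N\in U$ and lengthen the $i$-th trunk so that its
domain is $U_i\cap N$, for each $i<d$. The resulting conditions are the
restrictions of one member of $\bQ_U$. So the range is dense.
\end{proof}

\begin{corollary}
\label{main}
Let $d\geq 2$, and for $i<d$ let $U_i=\{n<\omega:n\equiv i\pmod d\}$.
\begin{enumerate}
\item Each $\bQ_{U_i}$ is a proper Borel creature forcing. Moreover,
  $\prod_{i\in J}\bQ_{U_i}$ is proper for every non-empty $J\subsetneq d$.
\item The product $\prod_{i<d}\bQ_{U_i}$ has a dense subset isomorphic to the
  creature forcing $\bQ_\omega$. It collapses $\con$ to $\aleph_0$, and so it
  is not proper.
\end{enumerate}
In particular, for $d=2$ we get two proper Borel forcing notions of the form
$\qfor$ whose product collapses $\con$ to $\aleph_0$.
\end{corollary}

\begin{proof}
(1)\quad The set $\bigcup_{i\in J}U_i$ and its complement are infinite, so
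Lemma \ref{prod} and Theorem \ref{proper} apply.
\medskip

\noindent (2)\quad Use Lemma \ref{prod}(2) and Proposition \ref{collapse},
and recall that proper forcing preserves $\omega_1$.
\end{proof}

\end{document}
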